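# Cavity Loss Induced Entanglement without Detectors and without a Cooperativity Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two atoms in a leaky optical cavity can be brought into a maximally entangled state deterministically, without measurement or feedback, and with an error that is not limited by the cooperativity $C$. A fixed pulse sequence makes an auxiliary atom feed single photons into the cavity, and this atom falls silent only when the other two are in the singlet state. With quantum jump methods we prove that an error $\epsilon$ is reached in a time $O(\log^2 (1/\epsilon))$ for any nonzero couplings and decay rates. Known dissipative schemes leave an error of order $1/C$. The auxiliary atom can be omitted if optical pumping preserves a qubit. With two atoms and no dissipation besides cavity loss and spontaneous emission, we obtain an error below $5/(2C^2)$ whenever the cavity damping is at least as large as the coupling.

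## I. Introduction

An optical cavity lets distant atoms interact, but it does so imperfectly. Photons escape through the mirrors, and excited atoms radiate into free space. The quality of the interaction is measured by the cooperativity $C=g^2/\kappa\Gamma$, where $g$ is the coupling constant and $\kappa$, $\Gamma$ are the amplitude decay rates of the field and the atoms.

Plenio, Huelga, Beige and Knight showed that the leakage can itself produce entanglement [1]. If one of two atoms is excited and no photon is seen to leave the cavity, the atoms approach the singlet state. For equal couplings this happens in half of the attempts. Spontaneous emission and missed photons reduce the fidelity.

Later work has taken two directions. With a measurement, the fidelity of the accepted attempts can in principle be perfect. This is achieved by detecting two photons with a spin flip in between [2–4], or by reading out an auxiliary atom that acts as both photon source and detector [5,6]. Failed attempts must then be recognised and discarded or repeated.

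Without a measurement, unitary schemes have errors of order $C^{-1/2}$ [7]. Dissipative schemes [8–10] improve this to $C^{-1}$, which is also the scaling of recent proposals [11] and the best that we know of. Parametric amplification with a squeezed reservoir lowers the error by raising the effective cooperativity [12]. General constructions of dissipative state preparation [13], including those with registers that store classical information [14], presuppose engineered couplings between the subsystems. In a cavity these couplings are themselves limited by $C$.

In this paper we remove the limit without modifying the cavity. For arbitrary nonzero couplings and decay rates we give a pulse cycle, fixed in advance, after $n$ repetitions of which the unconditional singlet fidelity obeys

$$
1-F_n\le (1-p)^n+\frac{12}{p}\,e^{-\mu T},\qquad \mu=\min(\kappa,\Gamma). \tag{1}
$$

Here $T$ is a waiting time and $p>0$ is an explicit constant that does not depend on $T$. The cooperativity thus sets only the speed of the preparation.

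We take the population trapping from Ref. [1], the double test with a spin flip from Ref. [2], and the auxiliary atom from Ref. [5]. The new step is to arrange them so that failures are repaired and successes are left alone, although the auxiliary atom is never read out.

Section II introduces the system, and Section III explains the idea in the absence of decay. Section IV solves the dynamics with both decay channels. In Section V we prove Eq. (1) and bound the relative entropy of entanglement. Section VI dispenses with the auxiliary atom.

## II. Description of the physical system

Two atoms $a$ and $b$ have stable levels $|0\rangle,|1\rangle$ and an excited level $|e\rangle$. The transition $1\leftrightarrow e$ is resonant with a cavity mode $\hat c$. The excited level decays to $|k\rangle$ with branching ratio $\beta_k>0$, where $\beta_0+\beta_1=1$. These are the $\Lambda$ atoms of Refs. [8,9].

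A third atom $m$ couples to the mode on a closed transition $f\leftrightarrow e$, as in Ref. [5]. It has two further stable levels, $|r\rangle$ ("ready") and $|d\rangle$ ("done"), which do not couple to the mode.

In the interaction picture, with $\hbar=1$, the master equation has the Hamiltonian

$$
H=i\hat c\,\big(g_a|e\rangle_a\langle 1|+g_b|e\rangle_b\langle 1|+g_m|e\rangle_m\langle f|\big)+{\rm h.c.} \tag{2}
$$

and the jump operators

$$
\sqrt{2\kappa}\,\hat c,\qquad \sqrt{2\Gamma}\,|f\rangle_m\langle e|,\qquad \sqrt{2\Gamma\beta_k}\,|k\rangle_j\langle e|\quad (j=a,b;\ k=0,1). \tag{3}
$$

The constants $g_a,g_b,g_m,\kappa,\Gamma$ are positive and otherwise arbitrary.

We use three kinds of control:

- Short pulses on atom $m$.
- The common $\pi/2$ rotation $W=e^{-i\pi\sigma_y/4}\otimes e^{-i\pi\sigma_y/4}$ of the ground levels of $a$ and $b$, and the common flip $Y=W^2$.
- Optical pumping of $m$ from $|r\rangle$ to $|d\rangle$, through a transition that does not couple to the cavity.

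The pulses are treated as instantaneous and the pumping as complete. Deviations are considered in Section V.

Initially the cavity is empty, $m$ is in $|f\rangle$, and $a,b$ are in any state of their ground levels. The target is

$$
|\phi^-\rangle=(|01\rangle-|10\rangle)/\sqrt2,\qquad \Phi=|\phi^-\rangle\langle\phi^-| , \tag{4}
$$

which satisfies $W|\phi^-\rangle=|\phi^-\rangle$. By an *excitation* we mean a cavity photon or an atom in $|e\rangle$. States without excitations are stationary between pulses.

## III. The atom-cavity system without decay

Put $\kappa=\Gamma=0$ for the moment, and let $a,b$ be in the basis state $|x\rangle=|x_ax_b\rangle$. Define

$$
G_x^2=g_m^2+x_ag_a^2+x_bg_b^2 . \tag{5}
$$

If $m$ is excited from $|r\rangle$ to $|e\rangle$, its amplitude to be excited a time $t$ later is

$$
R_x(t)=1-\frac{g_m^2}{G_x^2}\,(1-\cos G_xt). \tag{6}
$$

At $g_mt=\pi/2$ this vanishes for $x=00$. For the other values of $x$, part of the excitation is held in the trapped state of Ref. [1]. A second pulse returns $|e\rangle$ to $|r\rangle$. In the component with $m$ in $|r\rangle$, the atoms $a,b$ have then been acted on by a filter of the form

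$$
A={\rm diag}(0,A_{01},A_{10},A_{11}). \tag{7}
$$

Any such filter can select the singlet. Conjugation with $Y$ reverses the order of the diagonal entries, so

$$
AYA=A_{01}A_{10}\,Y\Pi_z,\qquad \Pi_z=\tfrac12(1-\sigma_z\otimes\sigma_z). \tag{8}
$$

The projector $\Pi_x=W^{-1}\Pi_zW=\frac12(1-\sigma_x\otimes\sigma_x)$ commutes with $Y$, and $\Pi_x\Pi_z=\Phi$. Four filters therefore give

$$
K=(AYA)\,W\,(AYA)=(A_{01}A_{10})^2\,W^5\,\Pi_x\Pi_z=(A_{01}A_{10})^2\,\Phi . \tag{9}
$$

This does not require $g_a=g_b$.

If $m$ is still in $|r\rangle$ after the four filters, $a$ and $b$ are in the singlet. Pumping then takes $m$ to $|d\rangle$, where no later pulse reaches it. The cavity stays empty from then on, and the common rotations do not change the singlet. The sequence can therefore be repeated blindly.

Two things remain to be shown. The form (7) must survive in the presence of decay. Also, the singlet must be repopulated after a failure, and this has to be done by photons from $m$, since a direct reset of $a$ and $b$ would destroy earlier successes.

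## IV. The atom-cavity system including decay

### A. Derivation of the conditional time evolution

We use the quantum jump description [15]. Start with $m$ in $|e\rangle$, the cavity empty and $a,b$ in $|x\rangle$. Let $v_c$ and $v_j$ be the amplitudes for the excitation to be in the cavity or on atom $j$. Here $j$ runs over $m$ and those of $a,b$ with $x_j=1$. Until a jump occurs,

$$
\dot v_c=-\kappa v_c-\sum_j g_jv_j,\qquad \dot v_j=-\Gamma v_j+g_jv_c . \tag{10}
$$

Only the combination $\sum_jg_jv_j$ couples to the field, and the orthogonal combinations decay as $e^{-\Gamma t}$. Hence

$$
v_j(t)=\delta_{jm}e^{-\Gamma t}+\frac{g_jg_m}{G_x^2}\big[h_x(t)-e^{-\Gamma t}\big], \tag{11}
$$

$$
h_x(t)=e^{-(\kappa+\Gamma)t/2}\Big[\cos\frac{S_xt}{2}+\frac{\kappa-\Gamma}{S_x}\sin\frac{S_xt}{2}\Big], \tag{12}
$$

where $S_x=\sqrt{4G_x^2-(\kappa-\Gamma)^2}$ may be imaginary and $S_x=0$ is understood as a limit. The Laplace transform of Eq. (11) is

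$$
\tilde v_j(z)=\frac{\delta_{jm}}{z+\Gamma}-\frac{g_jg_m}{(z+\Gamma)D_x(z)},\qquad D_x(z)=(z+\kappa)(z+\Gamma)+G_x^2 . \tag{13}
$$

As before we write $R_x=v_m$.

The amplitude $R_{00}(t)$ need not have a zero, so we cancel it against an amplitude kept in $|r\rangle$. Fix $t$ and choose $\theta$ with $\tan^2\theta=|R_{00}(t)|$. A *filter* now consists of four steps:

1. Apply a pulse on $r\leftrightarrow e$ that takes $|r\rangle$ to $\cos\theta\,|e\rangle+\sin\theta\,|r\rangle$.
2. Let the system evolve for the time $t$.
3. Apply a pulse on $r\leftrightarrow e$ that takes $\cos\theta\,|e\rangle-{\rm sgn}(R_{00})\sin\theta\,|r\rangle$ to $|r\rangle$.
4. Wait for a time $T$.

We take $T=\infty$ for the rest of this section.

Every jump removes the only excitation and leaves $m$ in $|f\rangle$, either because $m$ has just decayed or because it had already passed the excitation on. The filter pulses do not act on $|f\rangle$. The component in $|r\rangle$ therefore comes from the evolution without jumps alone. It contains no excitation, and its amplitude is

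$$
A_x=R_x\cos^2\theta-{\rm sgn}(R_{00})\sin^2\theta=\frac{R_x(t)-R_{00}(t)}{1+|R_{00}(t)|}. \tag{14}
$$

Everything else ends in $|f\rangle$ and stays there during further filters. Since $A_{00}=0$, Eqs. (7)–(9) hold exactly with both decay channels present.

By Eq. (13), the transform of $R_x-R_{00}$ is

$$
\frac{g_m^2\,(G_x^2-g_m^2)}{(z+\Gamma)D_x(z)D_{00}(z)},
$$

which is nonzero for $x\neq00$. As $R_x-R_{00}$ is analytic in $t$, we have $A_{01}A_{10}\ne0$ except at isolated times. We fix any $t$ outside this set.

### B. Calculation of the emission probabilities

To repopulate the singlet we use spontaneous emission. A *shot* is a $\pi$ pulse on $f\leftrightarrow e$ followed by a wait $T$. If $m$ starts in $|f\rangle$, exactly one jump occurs and $m$ returns to $|f\rangle$.

For $j=a,b$ with $x_j=1$, the probability that the jump is an emission by atom $j$ is $s^j_x=2\Gamma\int_0^\infty v_j^2\,dt$. A decaying function with transform $1/(z^3+c_2z^2+c_1z+c_0)$ has the squared integral $c_2/[2c_0(c_1c_2-c_0)]$. In Eq. (13),

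$$
c_2=\kappa+2\Gamma,\qquad c_1=G_x^2+2\kappa\Gamma+\Gamma^2,\qquad c_0=\Gamma(G_x^2+\kappa\Gamma),
$$

which gives

$$
s^j_x=\frac{g_j^2g_m^2\,(\kappa+2\Gamma)}{(\kappa+\Gamma)\,(G_x^2+\kappa\Gamma)\,[G_x^2+2\Gamma(\kappa+\Gamma)]}>0. \tag{15}
$$

Define

$$
s_*=\min\{\beta_1s^a_{10},\ \beta_1s^b_{01},\ \beta_0(s^a_{11}+s^b_{11})\},\qquad u=1-\beta_0\max\{s^a_{10},s^b_{01}\}. \tag{16}
$$

We now show that the sequence "shot, $Y$, shot" takes every state $\rho$ of $a,b$ to a state $\rho'$ with

$$
\langle\phi^-|\rho'|\phi^-\rangle\ \ge\ q:=\tfrac12\,u\,s_*>0 . \tag{17}
$$

Call $|01\rangle$ and $|10\rangle$ the odd states, and let $\rho_x=\langle x|\rho|x\rangle$. Cavity loss and emission by $m$ act on $a,b$ through Kraus operators that are diagonal in $x$. They cannot create coherence between the odd states. An emission by $a$ or $b$ leaves that atom in a definite level, so afterwards there is no such coherence. We follow two disjoint sets of trajectories.

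In the first set, $a$ or $b$ emits during the first shot. The population this leaves in the odd states is

$$
\beta_1(s^a_{10}\rho_{10}+s^b_{01}\rho_{01})+\beta_0(s^a_{11}+s^b_{11})\rho_{11}\ \ge\ s_*(1-\rho_{00}).
$$

The flip only exchanges the odd states. In the second shot they can be left only by an emission into $|0\rangle$, so at least the fraction $u$ of this population remains.

In the second set, neither $a$ nor $b$ emits during the first shot and one of them emits during the second. The population $\rho_{00}$ passes the first shot unchanged and is flipped to $|11\rangle$. This set therefore leaves at least $s_*\rho_{00}$ in the odd states.

Together the two sets give an odd population of at least $us_*$, with no coherence between the odd states. Half of it lies in the singlet. The remaining trajectories contribute a nonnegative amount, which proves Eq. (17).

## V. Fidelity and entanglement in the asymptotic regime

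One *cycle* of the scheme is the following.

1. Shot, $Y$, shot.
2. A $\pi$ pulse on $f\leftrightarrow r$.
3. Filter, $Y$, filter, $W$, filter, $Y$, filter.
4. Pumping from $|r\rangle$ to $|d\rangle$.

Let $\mathcal E_T$ denote the resulting map. The finished state $|d\rangle\langle d|\otimes\Phi$, with the cavity empty, is invariant under $\mathcal E_T$ for every $T$.

Consider first $T=\infty$. By Eqs. (9) and (17), a cycle that starts with $m$ in $|f\rangle$ produces the finished state with probability at least

$$
p=q\,(A_{01}A_{10})^4>0 . \tag{18}
$$

Otherwise it returns $m$ to $|f\rangle$. After $n$ cycles the cavity is empty and the atoms are in the state

$$
\rho_n=(1-w_n)\,|d\rangle\langle d|\otimes\Phi+w_n\,|f\rangle\langle f|\otimes\sigma_n,\qquad w_n\le(1-p)^n, \tag{19}
$$

where $\sigma_n$ is some state of the ground levels of $a,b$.

Next let $T$ be finite, and consider a wait that begins with at most one excitation. Let $Q$ project onto the states with one excitation, and put $\bar Q=1-Q$. By Eq. (3) the population of $Q$ decays at a rate of at least $2\mu$. The state $\rho$ at the end of the wait thus has ${\rm tr}\,Q\rho\le e^{-2\mu T}$.

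Waiting forever would leave $\bar Q\rho\bar Q$ unchanged, remove $Q\rho\bar Q$ and its adjoint, and replace $Q\rho Q$ by a positive operator of equal trace. Since $\|Q\rho\bar Q\|_1\le({\rm tr}\,Q\rho)^{1/2}$, the two outcomes differ in trace distance by at most

$$
e^{-\mu T}+e^{-2\mu T}\le2e^{-\mu T}.
$$

A cycle contains six waits, and quantum operations do not increase the trace distance. Replacing the waits one at a time, we find that $\mathcal E_T$ and $\mathcal E_\infty$ differ by at most $\eta=12e^{-\mu T}$ on any state $|f\rangle\langle f|\otimes\sigma$. Now use the identity

$$
\mathcal E_T^n(\rho_0)-\rho_n=\sum_{k=0}^{n-1}\mathcal E_T^{\,n-1-k}\,(\mathcal E_T-\mathcal E_\infty)(\rho_k). \tag{20}
$$

Only the unfinished part of $\rho_k$ contributes to the right-hand side. The trace distance between $\mathcal E_T^n(\rho_0)$ and $\rho_n$ is therefore at most $\eta\sum_kw_k\le\eta/p$. Together with Eq. (19) this proves Eq. (1). Note that $\mathcal E_T$ acts on the full Fock space, so events with several excitations are included.

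For a prescribed error $\epsilon$ it suffices to take

$$
n=\Big\lceil\frac1p\ln\frac2\epsilon\Big\rceil,\qquad T=\frac1\mu\ln\frac{24}{p\,\epsilon}. \tag{21}
$$

The total time $n(6T+4t)$ is $O(\log^2(1/\epsilon))$ for a fixed cavity.

As an example take $g_a=g_b=3g_m$ and $\beta_0=\beta_1=1/2$. Let $\Gamma$ be so small that $t$ can be chosen with $h_x(t)\approx0$ and $\Gamma t\approx0$. Then $A_{01}=A_{10}\to9/10$, $s_*\to9/361$ and $u\to0.955$, so that $p\approx5\times10^{-3}$.

The relative entropy of entanglement $E$ [16] follows from the fidelity. A separable state has singlet fidelity at most $1/2$, and relative entropy cannot increase under the measurement $\{\Phi,1-\Phi\}$. For $F_n\ge1/2$ this gives

$$
E\ \ge\ 1+F_n\log_2F_n+(1-F_n)\log_2(1-F_n). \tag{22}
$$

The unconditional state can thus be made to hold one ebit, to any accuracy, at any cooperativity.

The cancellation in Eq. (14) need not be perfect. Suppose only that $\zeta=|A_{00}A_{11}/A_{01}A_{10}|<1$. In Eq. (8), $\Pi_z$ is then replaced by $\Pi_z$ plus a multiple of $1-\Pi_z$ of modulus $\zeta$. Repeat each block $AYA$ $\ell$ times. A triplet state passes with probability at most $\zeta^{2\ell}|A_{01}A_{10}|^{4\ell}$, while $p$ becomes $q|A_{01}A_{10}|^{4\ell}$. Since $\sum_kw_k\le1/p$, the final error for long waits is at most $\zeta^{2\ell}/q$.

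Other imperfections are covered by Eq. (20). If they change one cycle by at most $\eta$ on the unfinished states and by at most $\eta'$ on the finished state, then

$$
1-F_n\le(1-p)^n+\eta/p+n\eta'. \tag{23}
$$

Slow pulses on $m$ and incomplete pumping contribute only to $\eta$. Ground state decoherence also contributes to $\eta'$.

Finally, the scheme can be made to recover from a disturbance of the finished state. Pump $m$ from $|d\rangle$ to $|f\rangle$ with a small probability $\nu$ before each cycle. For long waits, any triplet population with $m$ in $|d\rangle$ then decays as $(1-\nu)^n$, and $w_{n+1}\le(1-p)(w_n+\nu)$. The asymptotic error is at most $\nu/p$, whatever the disturbance of the ground levels of $a$ and $b$ was.

## VI. Entanglement without the auxiliary atom

### A. Optical pumping that preserves a qubit

Atom $a$ can take over the role of $m$. Give it the closed transition $f\leftrightarrow e$ and two uncoupled doublets, $|r_0\rangle,|r_1\rangle$ and $|d_0\rangle,|d_1\rangle$. Its qubit is the index within a doublet, and $W$ rotates both doublets alike. The target is the singlet formed by the $d$ doublet and atom $b$.

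The results of Section IV apply with $g_m$ replaced by $g_a$ and with $x=00$ or $01$, according to the state of $b$. We apply the filter pulses to $r_0\leftrightarrow e$ only. On the $r$ doublet and atom $b$ the filter is then ${\rm diag}(0,A_{01},1,1)$. This has the form (7), so $K=A_{01}^2\Phi$.

Step 1 of the cycle is now a single shot. Afterwards $b$ is in $|0\rangle$ with probability at least $\beta_0s^b_{01}$. Step 2 takes $|f\rangle$ to $|r_1\rangle$, so the singlet population is at least half of this.

In step 4 we need pumping with the single transfer operator $|d_0\rangle\langle r_0|+|d_1\rangle\langle r_1|$. Decay that preserves a nuclear spin in this way has been proposed for alkaline-earth-like atoms [17]. The derivation of Eq. (1) then goes through unchanged, with

$$
p=\tfrac12\,\beta_0\,s^b_{01}\,A_{01}^4 . \tag{24}
$$

### B. Cavity loss in place of optical pumping

Suppose now that only coherent driving is available. Each atom has one excited level, and every spontaneous emission destroys the entanglement, as in Refs. [8,9]. We take $g_a=g_b=g$ and give $b$ one extra uncoupled level. We also append $W^{-5}$ to step 3, so that a cycle applies no net rotation.

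Step 4 is carried out through the cavity. First the population of $|1\rangle_b$ is shelved in the extra level. Pulses then permute the levels of $a$ so that, in alternating intervals of length $\tau$, the pair $(d_0,r_0)$ or the pair $(d_1,r_1)$ occupies the levels $(f,e)$. The other three populated states, including the former $|f\rangle$, are kept in uncoupled levels. After a long time all levels are restored.

Label the states by their original names. There is at most one excitation, so the problem is finite dimensional. By the Lie product formula the evolution converges, as $\tau\to0$, to that of the averaged generator, with

$$
\bar H=\frac{ig}{2}\,\hat c\sum_{k=0,1}|r_k\rangle\langle d_k|+{\rm h.c.} \tag{25}
$$

and jump operators $\sqrt{2\kappa}\,\hat c$ and $\sqrt\Gamma\,|d_k\rangle\langle r_k|$.

Population already in the $d$ doublet is unaffected. The $r$ doublet obeys Eq. (10) for one atom with constants $g/2$ and $\Gamma/2$, identically for both values of $k$. A photon that leaks through the mirrors therefore transfers the qubit intact, whereas a spontaneous emission reveals $k$. The probability of leakage is

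$$
P_{cav}=2\kappa\int_0^\infty v_c^2\,dt=\frac{2\kappa}{2\kappa+\Gamma}\,\frac{C}{C+2}. \tag{26}
$$

A long series of cycles, which we call a *run*, thus converts all population in $|f\rangle$ into

$$
(1-\xi)\,\Phi+\xi\,|\phi^+\rangle\langle\phi^+|,\qquad \xi=\tfrac12(1-P_{cav}), \tag{27}
$$

where $|\phi^+\rangle=(|01\rangle+|10\rangle)/\sqrt2$. It leaves the previously finished population as it was.

The error $\xi$ is incurred only by population that passes through $|f\rangle$. We can reduce it with a *check* that sends $|\phi^+\rangle$ back to $|f\rangle$ much more often than the singlet. For this we use a state-dependent decay under weak driving, as in Refs. [5,6].

Drive $r_0\leftrightarrow e$ with a coupling $\Omega$ for the time $\lambda\Gamma/\Omega^2$. The amplitude $\alpha$ of $|r_0\rangle$ obeys

$$
\dot\alpha(t)=-\Omega^2\int_0^tR_x(t-t')\,\alpha(t')\,dt',
$$

so its transform is $1/[z+\Omega^2\tilde R_x(z)]$. As $\Omega\to0$ there is one pole at $-\Omega^2\tilde R_x(0)+O(\Omega^4)$, with residue tending to one. The other poles stay in the left half plane, away from the imaginary axis. By Eq. (13), the final amplitudes for $b$ in $|0\rangle$ and in $|1\rangle$ tend to

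$$
B_0=\exp\Big[-\frac{\lambda}{1+C}\Big],\qquad B_1=\exp\Big[-\frac{\lambda(1+C)}{1+2C}\Big]<B_0 . \tag{28}
$$

The lost population ends in $|f\rangle$.

The check consists of the following steps.

1. Exchange the $d$ and $r$ doublets.
2. Apply $W$ and then flip $b$. This gives the singlet even parity and $|\phi^+\rangle$ odd parity.
3. Apply the weak drive, $Y$, the weak drive again and $Y^{-1}$, waiting after each drive. Each drive acts as ${\rm diag}(B_0,B_1,1,1)$, so this step acts as ${\rm diag}(B_0,B_1,B_1,B_0)$.
4. Undo steps 2 and 1.

The singlet survives with probability $B_0^2$, and $|\phi^+\rangle$ with probability $B_1^2$. A check followed by a run therefore changes the weight $\omega$ of $|\phi^+\rangle$ to

$$
\omega'=B_1^2\,\omega+\xi\big[(1-B_0^2)(1-\omega)+(1-B_1^2)\,\omega\big]. \tag{29}
$$

The slope of this map is $(1-\xi)B_1^2+\xi B_0^2<1$. Its iterates converge to

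$$
\omega_*=\frac{\xi(1-B_0^2)}{(1-\xi)(1-B_1^2)+\xi(1-B_0^2)},\qquad 
\lim_{\lambda\to0}\omega_*\le\frac{\xi}{1-\xi}\,\frac{1+2C}{(1+C)^2}. \tag{30}
$$

For $\kappa\ge g$ we have $\Gamma/\kappa\le1/C$, and Eq. (26) gives

$$
\frac{\xi}{1-\xi}\le\frac12\Big(\frac1{P_{cav}}-1\Big)\le\frac{5C+2}{4C^2}.
$$

Since $(5C+2)(1+2C)<10(1+C)^2$, we arrive at

$$
1-F<\frac{5}{2C^2}. \tag{31}
$$

The inequality is strict, so a finite pulse sequence attains it. One fixes, in this order, $\lambda$, the number of checks, the number of cycles per run, $\Omega$, the waiting and transfer times, and $\tau$. Each choice adds an arbitrarily small trace distance to the limiting result.

For the parameters $g=\kappa=10^3\,\Gamma$ of Ref. [1], Eq. (31) gives an unconditional error below $2.5\times10^{-6}$. The error found there is about $10^{-2}$, with a perfect detector and with half of the attempts discarded.

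## VII. Conclusions

A finite cooperativity does not limit the fidelity with which two atoms in a cavity can be entangled without measurement. The photon source is switched off by the success it records, so the target state is never excited, and all scattering takes place in the part of the ensemble that is still being prepared. We close with the main features and costs of the scheme.

1. It needs no detector, feedback or post-selection, and the singlet is stored in stable levels.
2. With the auxiliary atom, the two qubit atoms may have unequal couplings. They need no initial preparation and receive only common rotations.
3. Compared with the continuously driven schemes of Refs. [8,9], it needs short pulses, a closed transition, and either a third atom or additional stable levels.
4. The constant $p$ is small and falls steeply once $C$ drops below one. By Eq. (23), technical errors and ground state decoherence then determine the attainable fidelity.

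For two atoms whose every spontaneous emission destroys the entanglement, we have improved the scaling of the error from $C^{-1}$ to $C^{-2}$. We have not proved a matching lower bound.
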